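\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\frakS}{{\mathfrak S}}

\begin{document}
\title{Skew Schubert polynomials from Monk's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lenart and Sottile proved that a skew Schubert polynomial is a generating
function for increasing chains in the labeled Bruhat order.
We give a short proof of their theorem in which the only multiplication rule
assumed is Monk's formula.
The main observation is that the Monk operators still commute when they are
allowed to exchange only values above a given threshold.
One block of this commutation relation makes the generating function for
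increasing chains telescope.
This proves the Pieri formula for flag manifolds, directly in the form that
the theorem requires.
\end{abstract}

\maketitle

\section*{Introduction}

A skew Schur polynomial can be defined through the product in the cohomology
of a Grassmannian, and it can be computed by listing Young tableaux.
Lenart and Sottile~\cite{LeS03} found a counterpart of this for the flag
manifold.
They defined the skew Schubert polynomial $\frakS_{w/u}(x)$ as the normal form
of a product of two Schubert classes, and showed that
 \begin{equation}\label{E:main}
   \frakS_{w/u}(x)\ =\ \sum_\gamma x^\delta/x^\gamma\,,
 \end{equation}
where $\gamma$ runs over the increasing chains from $u$ to $w$ in the labeled
Bruhat order.
The case $w=w_0$ is the chain formula for Schubert polynomials of Bergeron and
Sottile~\cite{BS02}.

The proof in~\cite{LeS03} quotes a duality between two bases of the cohomology
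ring~\cite{KM00} and the Pieri formula~\cite{So96}.
The second of these carries the difficulty.
Sottile proved it geometrically, Postnikov~\cite{Po99} by computing in the
quadratic algebra of Fomin and Kirillov, Kogan and Kumar~\cite{KK02} by an
insertion algorithm, and Liu~\cite{Liu} through a positive expansion of skew
divided differences.
Closest to our argument is the induction on the number of variables proposed
by Lascoux and Sch\"utzenberger~\cite{LS82}.
It was carried out by Manivel~\cite{Man98}, completed by Lenart and
Sottile~\cite{LeS07}, and recently used in a quantum setting by
Samuel~\cite{Sam26}.
In those proofs one multiplies by a variable and then cancels unwanted chains
in pairs, which calls for a close study of the chains.
We use the same induction, but obtain all of the cancellation from the
commutativity of the cohomology rings of smaller flag manifolds.
No chain with more than two covers has to be examined, and we need neither the
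classification of Bruhat intervals of length two nor any uniqueness property
of Pieri chains.

In Section~1, we state the theorem, prove the duality by extracting
coefficients one variable at a time, and reduce~\eqref{E:main} to the Pieri
formula.
This reduction is the one in~\cite{LeS03}.
In Section~2, which contains the new argument, we derive the Pieri formula
from Monk's formula.

\section{Normal Forms and Increasing Chains}

Write permutations in $\Sigma_n$ in one-line notation, and let $w_0$ be the
longest one.
A \emph{cover} $u\lessdot v$ in the Bruhat order exchanges two values
$u(i)<u(j)$ in positions $i<j$, provided that no position between $i$ and $j$
holds a value between $u(i)$ and $u(j)$.
In the \emph{labeled Bruhat order}, this cover gives one edge
$u\xrightarrow{\,(k,b)\,}v$ for each $k$ with $i\le k<j$, where $b=u(i)$.
So an edge labeled $(k,b)$ exchanges $b$ with a larger value, and carries $b$
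from a position $\le k$ to a position $>k$.
In particular, consecutive edges never have the same label.

A chain $\gamma$ of edges is \emph{increasing} if its labels increase
lexicographically.
Its \emph{type} is $\alpha=(\alpha_1,\dotsc,\alpha_{n-1})$, where $\alpha_k$ is
the number of its labels with first coordinate $k$, and we put
$x^\gamma:=x^\alpha$.
Let $I_\alpha(u,w)$ be the number of increasing chains of type $\alpha$ from
$u$ to $w$.
Set $\delta:=(n-1,\dotsc,1)$, and compare such vectors coordinatewise.

The cohomology ring of the flag manifold is
 \[
   H\ :=\ \bZ[x_1,\dotsc,x_n]/\langle e_1,\dotsc,e_n\rangle\,,
 \]
where the $e_i$ are the elementary symmetric polynomials.
The Schubert class $\sigma_w\in H$ is the image of the Schubert polynomial
$\frakS_w(x)$.
We assume three classical facts, for which see~\cite{Mac91,Man98}.
\begin{itemize}
 \item[(a)] \emph{Bases.}
   The Schubert classes form a $\bZ$-basis of $H$, as do the monomials
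   $x^\beta$ with $\beta\le\delta$.
   The expansion of $f\in H$ in these monomials is its \emph{normal form}.
   Both bases are homogeneous, and $\sigma_{w_0}=x^\delta$ is the only element
   of top degree in each.
   We write $\int f$ for its coefficient in $f$.
 \item[(b)] \emph{Poincar\'e duality.}
   The coefficient of $\sigma_w$ in $f\in H$ is $\int f\,\sigma_{w_0w}$.
 \item[(c)] \emph{Monk's formula}~\cite{Mo59}.
   We have $\sigma_u\cdot(x_1+\dotsb+x_k)=\sum\sigma_v$, summed over the covers
   $u\lessdot v$ in $\Sigma_n$ that exchange positions $i\le k<j$.
   (Both sides are zero for $k=0$ and $k=n$.)
\end{itemize}

The \emph{skew Schubert polynomial} $\frakS_{w/u}(x)$ is the normal form of
$\sigma_u\cdot\sigma_{w_0w}$.

\begin{thm}[{Lenart-Sottile~\cite[Theorem~2]{LeS03}}]\label{T:main}
 For all $u\le w$ in $\Sigma_n$,
 \[
   \frakS_{w/u}(x)\ =\ \sum_\gamma x^\delta/x^\gamma\,,
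 \]
 where $\gamma$ runs over the increasing chains from $u$ to $w$.
\end{thm}

Let $h_a$ denote the complete homogeneous symmetric polynomial of degree $a$,
and put $h_\alpha:=\prod_{k=1}^{n-1}h_{\alpha_k}(x_1,\dotsc,x_k)$.
Since $\prod_{i=1}^n(1-tx_i)=1$ in $H[t]$, we have
 \begin{equation}\label{E:series}
   \sum_{a\ge0}h_a(x_1,\dotsc,x_k)\,t^a\ =\ \prod_{i\le k}(1-tx_i)^{-1}
   \ =\ \prod_{i>k}(1-tx_i)\,.
 \end{equation}
Therefore, in $H$,
 \begin{equation}\label{E:vanish}
   h_a(x_1,\dotsc,x_k)\ =\ 0\qquad\text{for }a>n-k\,.
 \end{equation}
The following Pieri formula is proved in Section~2.

\begin{prop}[Sottile~\cite{So96}]\label{P:Pieri}
 The coefficient of $\sigma_w$ in $\sigma_u\cdot h_a(x_1,\dotsc,x_k)$ is the
 number of increasing chains from $u$ to $w$ with $a$ edges, all of whose
 labels have first coordinate $k$.
\end{prop}

The next lemma is also known~\cite{KM00}, \cite[Lemma~5]{LeS03}.
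We prove it by iterating the familiar computation of a dual basis for a ring
extension defined by one monic polynomial.

\begin{lemma}\label{L:dual}
 For $f\in H$ and $\alpha\le\delta$, the coefficient of $x^{\delta-\alpha}$ in
 the normal form of $f$ is $\int f\,h_\alpha$.
\end{lemma}

\begin{proof}
 By linearity, we may take $f=x^\beta$ with $\beta\le\delta$.
 Let $R_k\subset H$ be the subring generated by $x_1,\dotsc,x_k$, so that
 $R_0=\bZ$ and $R_{n-1}=H$.
 The relation $h_{n-k+1}(x_1,\dotsc,x_k)=0$ is monic in $x_k$, so
 $1,x_k,\dotsc,x_k^{n-k}$ span $R_k$ over $R_{k-1}$, and by~(a) they are a
 basis.
 Let $\tau_k\colon R_k\to R_{k-1}$ be the $R_{k-1}$-linear map that extracts
 the coefficient of $x_k^{n-k}$.
 Then $\int=\tau_1\circ\dotsb\circ\tau_{n-1}$.

 The polynomials $x_k^{\beta_k}h_{\alpha_k}(x_1,\dotsc,x_k)$ and
 $h_{\alpha_k+\beta_k}(x_1,\dotsc,x_k)$ differ only in terms whose degree in
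 $x_k$ is less than $\beta_k\le n-k$, so $\tau_k$ takes the same value on both.
 This value is $1$ if $\alpha_k+\beta_k=n-k$.
 It is $0$ if $\alpha_k+\beta_k$ is smaller, by degree, and if it is larger,
 by~\eqref{E:vanish}.
 Applying $\tau_{n-1},\dotsc,\tau_1$ in turn, we find that
 $\int x^\beta h_\alpha$ is $1$ if $\beta=\delta-\alpha$ and $0$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
 An increasing chain is a concatenation, for $k=1,\dotsc,n-1$, of increasing
 chains whose labels have first coordinate $k$.
 So Proposition~\ref{P:Pieri} and~(b) give
 \[
    I_\alpha(u,w)\ =\ \int\sigma_u\,h_\alpha\,\sigma_{w_0w}\,.
 \]
 This vanishes unless $\alpha\le\delta$, by~\eqref{E:vanish}.
 When $\alpha\le\delta$, it is the coefficient of $x^{\delta-\alpha}$ in
 $\frakS_{w/u}(x)$, by Lemma~\ref{L:dual}.
\end{proof}

\section{Truncated Monk Matrices}

All matrices in this section have rows and columns indexed by $\Sigma_n$.
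The \emph{matrix of} $f\in H$ has as its $(u,w)$ entry the coefficient of
$\sigma_w$ in $\sigma_u f$.
Passing from $f$ to its matrix is a ring homomorphism.

For $0\le k\le n$ and $1\le b\le n$, let $A_{k,b}$ be the adjacency matrix of
the edges labeled $(k,b)$, so that $A_{0,b}=A_{n,b}=0$.
Define
 \[
   M_{k,b}\ :=\ A_{k,b}+A_{k,b+1}+\dotsb+A_{k,n}
   \qquad\text{and}\qquad
   D_{k,b}\ :=\ M_{k,b}-M_{k-1,b}\,,
 \]
where $k\ge1$ in the second formula, and set $D_{k,n+1}:=0$.
Both matrices record only covers that exchange two values $\ge b$.
Among these, $M_{k,b}$ records the covers that exchange positions $i\le k<j$.
The matrix $D_{k,b}$ records those that involve position $k$, with sign $+$ if
$k$ is the left position and sign $-$ if it is the right one.
By Monk's formula, $M_{k,1}$ is the matrix of $x_1+\dotsb+x_k$, and so
$D_{k,1}$ is the matrix of $x_k$.

\begin{lemma}\label{L:commute}
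 For each $b$, the matrices $M_{0,b},\dotsc,M_{n,b}$ commute with one another.
\end{lemma}

\begin{proof}
 Group the permutations according to the positions of the values
 $1,\dotsc,b-1$.
 The matrices are block diagonal for this grouping.
 Deleting those values and subtracting $b-1$ from the others identifies each
 group with $\Sigma_{n-b+1}$.
 This respects covers, as a deleted value is never between two exchanged
 values.
 It turns the block of $M_{k,b}$ into the matrix $M_{k',1}$ for
 $\Sigma_{n-b+1}$, where $k'$ is the number of undeleted positions $\le k$.
 By Monk's formula these are matrices of elements of a commutative ring.
\end{proof}

In particular, $D_{k,b}M_{k,b}=M_{k,b}D_{k,b}$.
The next identity is the part of this equation in which the value $b$ travels
from the left of position $k$ to its right.

\begin{lemma}\label{L:exchange}
 For $1\le k,b\le n$, we have \ $D_{k,b}\,A_{k,b}=A_{k-1,b}\,D_{k,b+1}$.
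\end{lemma}

\begin{exa}
 Take $n=3$, $k=2$, and $b=1$.
 The left side counts the chains $123\lessdot132\lessdot231$,
 $123\lessdot213\lessdot231$, and $132\lessdot312\lessdot321$, with signs $+$,
 $-$, and $-$.
 The right side counts only $132\lessdot231\lessdot321$, with sign $-$.
 On both sides, the only nonzero entry is a $-1$ at $(132,321)$.
\end{exa}

\begin{proof}[Proof of Lemma~\ref{L:exchange}]
 The $(u,w)$ entry of each product below is a signed count of chains
 $u\lessdot v\lessdot w$ that exchange only values $\ge b$.
 In such a chain $b$ can only move to the right, so its positions $p,q,r$ in
 $u,v,w$ satisfy $p\le q\le r$.

 Both sides of the identity have $(u,w)$ entry zero unless $p<k<r$.
 Indeed, a chain counted by $D_{k,b}A_{k,b}$ has $p\le q\le k<r$, and $p\ne k$
 because otherwise its first cover would move $b$ beyond position $k$.
 A chain counted by $A_{k-1,b}D_{k,b+1}$ has $p<k\le q=r$, and $r\ne k$ because
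 its second cover involves position $k$ but not the value $b$.

 Now let $p<k<r$.
 We claim that
 \begin{equation}\label{E:block}
   (D_{k,b}A_{k,b})_{u,w}\ =\ (D_{k,b}M_{k,b})_{u,w}\ =\
   (M_{k,b}D_{k,b})_{u,w}\ =\ (A_{k-1,b}D_{k,b+1})_{u,w}\,.
 \end{equation}
 The middle equality follows from Lemma~\ref{L:commute}.

 In a chain counted by $D_{k,b}M_{k,b}$, the first cover involves position $k$,
 so $q=p$ or $q=k$.
 The second cover must then carry $b$ from $q\le k$ to $r>k$, so it is recorded
 by the summand $A_{k,b}$ of $M_{k,b}$.
 This is the first equality.

 In a chain counted by $M_{k,b}D_{k,b}$, the first cover either fixes $b$ or
 carries it beyond position $k$, so $q\ne k$.
 The second cover involves position $k$, which is neither $q$ nor $r$, so it
 fixes $b$.
 Thus the first cover carries $b$ from $p$ to $r$ and is recorded by
 $A_{k-1,b}$, while the second is recorded by $D_{k,b+1}$, with the same sign
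 as in $D_{k,b}$.
 Conversely, in a chain counted by $A_{k-1,b}D_{k,b+1}$ the second cover fixes
 $b$, so the first carries $b$ from $p$ to $r$ and is recorded by $M_{k,b}$.
 This is the last equality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Pieri}]
 The chains in question are counted by the coefficient of $t^a$ in the $(u,w)$
 entry of
 \[
   P_k\ :=\ (1+tA_{k,1})(1+tA_{k,2})\dotsm(1+tA_{k,n})\,.
 \]
 For $1\le k,b\le n$, we have
 \begin{equation}\label{E:local}
   (1-tD_{k,b})(1+tA_{k,b})\ =\ (1+tA_{k-1,b})(1-tD_{k,b+1})\,.
 \end{equation}
 The linear terms agree because $D_{k,b}-D_{k,b+1}=A_{k,b}-A_{k-1,b}$ by
 definition, and the quadratic terms agree by Lemma~\ref{L:exchange}.
 Using~\eqref{E:local} for $b=1,\dotsc,n$ in turn gives
 \[
   (1-tD_{k,1})\,P_k\ =\ P_{k-1}\,(1-tD_{k,n+1})\ =\ P_{k-1}\,.
 \]
 Since $P_0=1$ and $D_{k,1}$ is the matrix of $x_k$, it follows that $P_k$ is
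 the matrix of $\prod_{i\le k}(1-tx_i)^{-1}$.
 Now take the coefficient of $t^a$ and use~\eqref{E:series}.
\end{proof}

\begin{rem}
 As noted in~\cite{LeS03}, one may instead label each edge with the larger of
 its two exchanged values.
 This version follows from the one above.
 The map $v\mapsto w_0v$ reverses covers, preserves the exchanged positions,
 and turns a larger value $c$ into the smaller value $n+1-c$.
 For fixed $k$, it therefore matches increasing chains from $u$ to $w$ in the
 new labeling with increasing chains from $w_0w$ to $w_0u$ in the old one.
 By~(b), the coefficient of $\sigma_w$ in $\sigma_uf$ equals that of
 $\sigma_{w_0u}$ in $\sigma_{w_0w}f$.
 So Proposition~\ref{P:Pieri}, and hence Theorem~\ref{T:main}, holds for the
 new labeling as well.
\end{rem}

\begin{rem}
 Several of the devices in this section come from earlier work.
 The matrices $D_{k,1}$ are the Dunkl elements of Fomin and
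 Kirillov~\cite{FK99} in their Bruhat representation, which is also the
 starting point of Postnikov's proof~\cite{Po99}.
 Comparing Bruhat intervals by deleting entries that do not move is a technique
 of Bergeron and Sottile~\cite{BS98}.
 Ordered products of linear factors, manipulated through a local relation,
 were used by Fomin and Stanley~\cite{FS94} in the nilCoxeter algebra, and
 Yu~\cite{Yu24} applied products of Bruhat operators indexed by positions to
 bumpless pipe dreams.
 What we have not seen elsewhere is the relation~\eqref{E:local} between
 truncations by value, and its derivation from Lemma~\ref{L:commute}.
\end{rem}

\end{document}
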